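\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\dH}{\mathrm{d}_{\mathrm{H}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}

\title[Sofic approximations of $\mathbb F_2\times\mathbb F_2$]
{A short proof of Ioana's theorem on sofic approximations of $\mathbb F_2\times\mathbb F_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ioana showed that $\mathbb F_2\times\mathbb F_2$ has a sofic approximation which does not almost cover any sofic approximation by homomorphisms. We give a short proof of his theorem, whose only non-elementary input is Selberg's expansion theorem for $\SL_2(\mathbb Z)$.
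\end{abstract}

\maketitle

\section{Introduction}

Sofic approximations are finite models of a group in which the relations are allowed to fail at a small proportion of the points. We write $\mu$ for the uniform probability measure on a finite set $X$. For two maps $\alpha,\beta:X\to Y$, we put $\dH(\alpha,\beta)=\mu(\{x\mid\alpha(x)\neq\beta(x)\})$. This distance does not change if both maps are composed with the same permutation of $X$ or of $Y$.

\begin{definition}
Let $\Gamma$ be a countable group and let $X_n$ be finite sets. Maps $\sigma_n:\Gamma\to\Sym(X_n)$ form a {\it sofic approximation} if $\dH(\sigma_n(g)\sigma_n(h),\sigma_n(gh))\to0$ for all $g,h\in\Gamma$, and $\dH(\sigma_n(g),\mathrm{Id})\to1$ for all $g\neq e$.
\end{definition}

A residually finite group has sofic approximations consisting of homomorphisms, and one may ask whether these account for all the others. Ioana \cite{Io19} proved that some sofic approximations of $\mathbb F_2\times\mathbb F_2$ are not close to homomorphisms, even if the sets $X_n$ may be enlarged. Bowen \cite[p.~1463, Question 7]{OWR11} had asked about a different possibility: is every sofic approximation of this group essentially a {\it branched covering} of a sofic approximation $(\tau_n)$ by homomorphisms? This means that there are maps $\theta_n$, each with fibers of equal size, which satisfy condition (a) below. Such maps also satisfy condition (b), since they preserve the uniform measure. The following theorem therefore gives a negative answer. For $k\geq2$, it is the main theorem of \cite{Io20}.

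\begin{theorem}\label{main}
Let $m\geq2$, $k\geq1$ and $\Gamma=\mathbb F_m\times\mathbb F_k$. There is a sofic approximation $\sigma_n:\Gamma\to\Sym(X_n)$ for which one cannot find finite sets $Y_n$, homomorphisms $\tau_n:\Gamma\to\Sym(Y_n)$ and maps $\theta_n:X_n\to Y_n$ satisfying both
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\dH(\theta_n\circ\sigma_n(g),\tau_n(g)\circ\theta_n)\to0$, for every $g\in\Gamma$, and
\item $\dH(\theta_n\circ\sigma_n(g),\theta_n)\to1$, for every $g\in\Gamma\setminus\{e\}$.
\end{enumerate}
\end{theorem}

The proof in \cite{Io20} first shows that $\theta_n$ is almost injective, and then applies the rigidity theorem \cite[Theorem 5.1]{Io19}. The first step uses the groups of Alon, Lubotzky and Wigderson \cite{ALW01}, the expansion theorem of Bourgain and Varj\'u \cite{BV12}, a structure theorem for almost invariant partitions, and a case analysis of normal subgroups. Small values of $m$ and $k$ are then reached by inducing from a subgroup of finite index.

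The proof below needs none of these steps, and it treats all $m$ and $k$ at once. For our approximation, (a) alone forces $\theta_n$ to be almost constant (Remark \ref{constant}). We do not address the additional observation in \cite{Io20} that the approximation built there is minimal among all sofic approximations.

\subsection*{Comments on the proof of Theorem \ref{main}}
The argument involves two free generators $a,t$ of $\mathbb F_m$ and one free generator $b$ of $\mathbb F_k$.
\begin{enumerate}
\item In Section \ref{2}, we show that a map which almost intertwines $b$, and also an expanding set commuting with $b$, almost intertwines {\it every} power of $b$. The error does not depend on the power, and the map need not be injective.
\item In Section \ref{3}, we build a sofic approximation in which $\{a,tat^{-1}\}$ is expanding. The generator $t$ is twisted by one extra factor of $a$ on a set $A$. This set is almost invariant under each fixed element of $\mathbb F_k$, but a large power $b^N$ moves it off itself.
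\item As a result, at most points the commutation relation between $\sigma_n(t)$ and $\sigma_n(b^N)$ fails by exactly one factor of $\sigma_n(a)$. Since $\tau_n(t)$ and $\tau_n(b^N)$ do commute, $\theta_n$ cannot distinguish $x$ from $\sigma_n(a)x$. This contradicts (b), and is carried out in Section \ref{4}.
\end{enumerate}

Several of the ideas come from earlier work. The overall strategy is due to Ioana \cite{Io19}: take an expanding left action and a non-expanding right action on a finite group, and add a piecewise left translation. So is the use of a second factor $\PSL_2(F_r)$ to obtain freeness \cite{Io20}. Lemma \ref{uniform} takes over the role of \cite[Theorem 5.1]{Io19}. It rests on the fact that two almost equivariant maps on an expander agree either at most points or at very few. For almost automorphisms this appears in Kun and Thom \cite[Section 4]{KT19}, who trace the idea to Thomas \cite{Th10}. Inserting large powers to keep a word non-trivial goes back to Baumslag \cite{Ba62}. The main new point is step (3). Because the defect is a {\it fixed} element of $\Gamma$, condition (b) applies to it directly, and the fibers of $\theta_n$ never have to be analyzed.

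\section{Property $(\tau)$ and almost equivariant maps}\label{2}

Let a group act on a finite set $X$, and let $\kappa>0$. We call a finite subset $S$ of the group {\it $\kappa$-expanding} on $X$ if
\[
\max_{s\in S}\mu(sB\triangle B)\geq\kappa\,\mu(B),\quad\text{for every $B\subset X$ with $\mu(B)\leq\tfrac12$.}
\]
By taking preimages, we see that $S$ is then $\kappa$-expanding on every quotient of $X$ by an equivariant map with fibers of equal size.

We will use the following classical result; see \cite{Se65} and \cite[Sections 4.3 and 4.4]{Lu94}.

\begin{theorem}[Selberg]\label{selberg}
There is $\kappa>0$ such that, for every odd $q\geq3$, the set
$\left\{\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right),
\left(\begin{smallmatrix}1&0\\-2&1\end{smallmatrix}\right)\right\}$
is $\kappa$-expanding for the left multiplication action on $\SL_2(\mathbb Z/q\mathbb Z)$.
\end{theorem}

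This is property $(\tau)$ with respect to congruence subgroups for the group generated by the two matrices. That group has finite index in $\SL_2(\mathbb Z)$, and it maps onto $\SL_2(\mathbb Z/q\mathbb Z)$ when $q$ is odd.

\begin{lemma}\label{uniform}
Let a group $\Delta\times\langle b\rangle$ act on a finite set $X$ and on a set $Y$, and let $S\subset\Delta$ be $\kappa$-expanding on $X$. Let $\theta:X\to Y$ satisfy
\[
\mu(\{x\mid\theta(sx)\neq s\theta(x)\})\leq\varepsilon,\quad\text{for every $s\in S\cup\{b\}$},
\]
where $\varepsilon+2\varepsilon/\kappa\leq\frac12$. Then $\mu(\{x\mid\theta(b^jx)\neq b^j\theta(x)\})\leq2\varepsilon/\kappa$, for every $j\geq0$.
\end{lemma}

\begin{proof}
Put $B_j=\{x\mid\theta(b^jx)\neq b^j\theta(x)\}$ and fix $s\in S$. Outside a set of measure at most $2\varepsilon$, we have both $\theta(sb^jx)=s\theta(b^jx)$ and $\theta(sx)=s\theta(x)$. Since $s$ commutes with $b$, at such a point $x$ we get
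\[
\theta(b^jsx)=s\theta(b^jx)\quad\text{and}\quad b^j\theta(sx)=sb^j\theta(x),
\]
so that $sx\in B_j$ if and only if $x\in B_j$. Thus $\mu(sB_j\triangle B_j)\leq2\varepsilon$, and expansion gives
\begin{equation}\label{gap}
\mu(B_j)\leq\tfrac12\quad\Longrightarrow\quad\mu(B_j)\leq2\varepsilon/\kappa.
\end{equation}
Now $B_0=\emptyset$ and $B_{j+1}\subset B_j\cup b^{-j}B_1$. If $\mu(B_j)\leq2\varepsilon/\kappa$, then $\mu(B_{j+1})\leq2\varepsilon/\kappa+\varepsilon\leq\frac12$, and \eqref{gap} improves this to $\mu(B_{j+1})\leq2\varepsilon/\kappa$. The lemma follows by induction.
\end{proof}

\section{Construction of the sofic approximation}\label{3}

\subsection{A group theoretic construction}
Consider the following elements of $\PSL_2(\mathbb Z)$:
\[
u=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
a=u^2,\quad
w=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
waw=\begin{pmatrix}1&0\\-2&1\end{pmatrix}.
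\]
On the projective line we have $u\cdot z=z+1$ and $w\cdot z=-1/z$. Every non-trivial power of $a$ maps $\{z\in\mathbb R\mid|z|<1\}$ into $\{z\in\mathbb R\mid|z|>1\}$, and $w$ maps the second set into the first. By the ping-pong lemma,
\begin{equation}\label{pingpong}
\langle a,w\rangle=\langle a\rangle*\langle w\rangle\cong\mathbb Z*(\mathbb Z/2\mathbb Z).
\end{equation}
We adjoin an abstract element $d$ commuting with $a$, and obtain the group
\[
H=(\langle a\rangle\times\langle d\rangle)*\langle w\rangle\cong\mathbb Z^2*(\mathbb Z/2\mathbb Z).
\]

\begin{lemma}\label{free}
The elements $a$ and $t_i=d^{i-1}wd^i$, for $i\geq1$, freely generate a free subgroup of $H$.
\end{lemma}

\begin{proof}
Take a reduced word in these elements which is not a power of $a$, and expand it in terms of $a,d,w$. Two consecutive letters $w$ come from a subword $t_i^{\pm1}a^jt_{i'}^{\pm1}$. The element between them is $a^jd^{\pm(i+i'-1)}$ if the two signs agree, and $a^jd^{\pm(i-i')}$ if they differ. It is trivial only if the signs differ, $i=i'$ and $j=0$, which cannot happen in a reduced word. By the normal form theorem for free products, the word is non-trivial in $H$.
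\end{proof}

\begin{notation}\label{groups}
We put $\Sigma=\langle a,t_1,\dots,t_{m-1}\rangle\cong\mathbb F_m$ and $t=t_1=wd$. Since $tat^{-1}=waw$, the group $\Sigma$ contains the subgroup $\Delta=\langle a,waw\rangle\cong\mathbb F_2$ of $\PSL_2(\mathbb Z)$. We also fix a subgroup $\Lambda\cong\mathbb F_k$ of $\PSL_2(\mathbb Z)$, a free generator $b$ of $\Lambda$, and a homomorphism $\chi:\Lambda\to\mathbb Z$ with $\chi(b)=1$. We identify $\Gamma$ with the external direct product $\Sigma\times\Lambda$.
\end{notation}

\subsection{Construction of the permutations}
A non-trivial element of $\PSL_2(\mathbb Z)$ stays non-trivial modulo all large primes. Hence, for every $n\geq1$, we can choose primes $r>p>n+2$ such that
\begin{equation}\label{prime}
\text{no $\gamma\in\langle a,w\rangle\setminus\{e\}$ of word length at most $n^2$ is trivial in $\PSL_2(F_p)$.}
\end{equation}
Here $F_p$ is the field with $p$ elements. The primes $p,r$ and the objects $f,N,A$ below depend on $n$, although the notation does not show it. Let
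\[
X_n=\PSL_2(F_p)\times\PSL_2(F_r).
\]
For $x=(x_1,x_2)\in X_n$ and $\gamma\in\PSL_2(\mathbb Z)$, we write $\gamma x=(\gamma x_1,\gamma x_2)$. This action commutes with the action $\rho_n:\Lambda\to\Sym(X_n)$ given by
\[
\rho_n(h)x=(x_1u^{-\chi(h)},\,x_2h^{-1}).
\]

Define $f:X_n\to F_p\cup\{\infty\}$ by $f(x)=x_1^{-1}\cdot\infty$. Every fiber of $f$ has measure $\frac1{p+1}$, and
\[
f(ax)=f(x),\qquad f(\rho_n(h)x)=f(x)+\chi(h).
\]
Put $N=\frac{p-1}2$ and $A=f^{-1}(\{1,\dots,N\})$. Then $aA=A$, and $\rho_n(h)^{-1}A$ is the preimage under $f$ of the interval $\{1,\dots,N\}$ shifted by $-\chi(h)$. Therefore
\begin{align}
\mu(A\triangle\rho_n(h)^{-1}A)&\leq\frac{2|\chi(h)|}{p+1},\quad\text{for every $h\in\Lambda$, while}\label{small}\\
\mu(A\triangle\rho_n(b^N)^{-1}A)&=\frac{2N}{p+1}=1-\frac2{p+1}.\label{large}
\end{align}

Next, we define a homomorphism $\lambda_n:H\to\Sym(X_n)$ by
\[
\lambda_n(a)x=ax,\qquad\lambda_n(w)x=wx,\qquad
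\lambda_n(d)x=\begin{cases}a^{n+1}x,&\text{if $x\in A$,}\\ a^nx,&\text{if $x\notin A$.}\end{cases}
\]
This is well defined, because $aA=A$ makes $\lambda_n(d)$ a permutation which commutes with $\lambda_n(a)$. Finally, we let
\[
\sigma_n(g,h)=\lambda_n(g)\rho_n(h),\quad\text{for $g\in\Sigma$ and $h\in\Lambda$.}
\]

\begin{lemma}\label{sofic}
The sequence $(\sigma_n)$ is a sofic approximation of $\Sigma\times\Lambda$.
\end{lemma}

\begin{proof}
Fix $h\in\Lambda$. The elements $g\in H$ with $\dH(\lambda_n(g)\rho_n(h),\rho_n(h)\lambda_n(g))\to0$ form a subgroup, which contains $a$ and $w$. It also contains $d$, by \eqref{small}, since $\lambda_n(d)\rho_n(h)$ and $\rho_n(h)\lambda_n(d)$ agree outside $A\triangle\rho_n(h)^{-1}A$. So this subgroup is all of $H$. As $\lambda_n$ and $\rho_n$ are homomorphisms, $(\sigma_n)$ is asymptotically multiplicative.

It remains to count the fixed points of $\sigma_n(g,h)$ for $(g,h)\neq(e,e)$. If $g=e$, there are none for large $n$, since $h$ is then non-trivial in $\PSL_2(F_r)$. If $g\neq e$, write it in normal form
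\[
g=z_0wz_1\cdots wz_l,\qquad z_i\in\langle a,d\rangle,
\]
where $z_i\neq e$ for $0<i<l$, and $z_0\neq e$ if $l=0$. For $z=a^jd^{j'}$, the permutation $\lambda_n(z)$ multiplies each point by $a^{j+j'n}$ or by $a^{j+j'(n+1)}$. If $z\neq e$, both exponents are non-zero for large $n$. Hence there is a set $W_n$ of at most $2^{l+1}$ elements of the form $a^{c_0}wa^{c_1}\cdots wa^{c_l}$ such that $\lambda_n(g)x\in W_nx$ for all $x\in X_n$. These elements have word length $O(n)$, and by \eqref{pingpong} they are non-trivial for large $n$. By \eqref{prime}, they are also non-trivial in $\PSL_2(F_p)$ for large $n$.

If $\sigma_n(g,h)x=x$, then $\gamma x_1u^{-\chi(h)}=x_1$ for some $\gamma\in W_n$, and so $\gamma$ fixes the point $x_1\cdot\infty$. This point is uniformly distributed on $F_p\cup\{\infty\}$, where a non-trivial element of $\PSL_2(F_p)$ has at most two fixed points. Thus, for large $n$, the fixed points of $\sigma_n(g,h)$ have measure at most $2^{l+2}/(p+1)$, which tends to $0$.
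\end{proof}

\section{Proof of the main theorem}\label{4}

Let $(\sigma_n)$ be the sofic approximation from Lemma \ref{sofic}. Suppose that homomorphisms $\tau_n:\Sigma\times\Lambda\to\Sym(Y_n)$ and maps $\theta_n:X_n\to Y_n$ satisfy (a). We will prove that
\begin{equation}\label{collapse}
\dH(\theta_n\circ\sigma_n(a,e),\theta_n)\to0,
\end{equation}
so that (b) fails.

Let $\varepsilon_n$ be the maximum of $\dH(\theta_n\circ\sigma_n(g),\tau_n(g)\circ\theta_n)$ over the four elements $g=(a,e)$, $(waw,e)$, $(t,e)$ and $(e,b)$. By (a), we have $\varepsilon_n\to0$. Put
\[
T=\lambda_n(t),\qquad R=\rho_n(b^N),\qquad U=\tau_n(t,b^N).
\]

The group $\Delta$ acts on $X_n$ by left multiplication, so the restriction of $\sigma_n$ to $\Delta\times\langle b\rangle$ is a genuine action. Since $X_n$ is a quotient of $\SL_2(\mathbb Z/pr\mathbb Z)\cong\SL_2(F_p)\times\SL_2(F_r)$, Theorem \ref{selberg} shows that $\{a,waw\}$ is $\kappa$-expanding on $X_n$. For large $n$, Lemma \ref{uniform} gives
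\[
\dH(\theta_n\circ R,\tau_n(e,b^N)\circ\theta_n)\leq2\varepsilon_n/\kappa.
\]
We also have $\dH(\theta_n\circ T,\tau_n(t,e)\circ\theta_n)\leq\varepsilon_n$. Since $\tau_n$ is a homomorphism, $U$ is the product of $\tau_n(t,e)$ and $\tau_n(e,b^N)$ in either order. By the triangle inequality, both $\theta_n\circ TR$ and $\theta_n\circ RT$ are within distance $\delta_n:=\varepsilon_n+2\varepsilon_n/\kappa$ of $U\circ\theta_n$. Hence there is a set $E\subset X_n$ with $\mu(E)\leq2\delta_n$ such that
\begin{equation}\label{both}
\theta_n(TRx)=U\theta_n(x)=\theta_n(RTx),\quad\text{for every $x\notin E$.}
\end{equation}

Recall that $T$ is left multiplication by $wa^{n+1}$ on $A$ and by $wa^n$ off $A$. Since $aA=A$ and $R$ commutes with left multiplications, we get
\begin{align*}
RTx&=wa^{n+1}Rx=TR(ax),\quad\text{if $x\in A$ and $Rx\notin A$,}\\
TRx&=wa^{n+1}Rx=RT(ax),\quad\text{if $x\notin A$ and $Rx\in A$.}
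\end{align*}
Let $x\in A\triangle R^{-1}A$, and assume that neither $x$ nor $ax$ lies in $E$. One of the two identities above holds at $x$. Applying $\theta_n$ to it and using \eqref{both}, we obtain $U\theta_n(x)=U\theta_n(ax)$, and thus $\theta_n(x)=\theta_n(ax)$. Together with \eqref{large}, this gives
\[
\dH(\theta_n\circ\sigma_n(a,e),\theta_n)\leq\frac2{p+1}+4\delta_n\to0.
\]
This proves \eqref{collapse}, and with it Theorem \ref{main}.\hfill$\blacksquare$

\begin{remark}\label{constant}
Condition (a) even implies that $\theta_n$ is constant on a set of measure tending to $1$. For $s\in\{a,waw\}$, put $\eta_n(s)=\dH(\theta_n\circ\lambda_n(s),\theta_n)$. Since $\lambda_n(waw)=T\lambda_n(a)T^{-1}$, we have
\[
\eta_n(waw)=\dH(\theta_n\circ T\lambda_n(a),\theta_n\circ T)\leq2\varepsilon_n+\eta_n(a).
\]
So both $\eta_n(a)$ and $\eta_n(waw)$ tend to $0$, by \eqref{collapse}. The sum of $\mu(sB\triangle B)$ over all fibers $B$ of $\theta_n$ equals $2\eta_n(s)$. By expansion, the fibers of measure at most $\frac12$ have total measure at most $\frac2\kappa(\eta_n(a)+\eta_n(waw))$. There is at most one other fiber, and the assertion follows.
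\end{remark}

\end{document}
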